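\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\Sigma_{\rm f}}
\newcommand{\F}{\mathscr F}
\newcommand{\veu}{\boldsymbol u}
\newcommand{\vev}{\boldsymbol v}
\newcommand{\vew}{\boldsymbol w}
\newcommand{\ves}{\boldsymbol s}
\newcommand{\vep}{\boldsymbol p}
\newcommand{\ven}{\boldsymbol n}
\newcommand{\vee@}{}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bC}{\mathbf C}
\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\dv}{\operatorname{div}}

\title[Optimal stability for fault friction]{Optimal Stability in an Inverse Fault Friction Problem}
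\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that elastic waves observed in an open set determine the friction coefficient of a slipping fault in the Tresca model with error $O(|\log\varepsilon_0|^{-1})$, where $\varepsilon_0$ is the error in the data. The previously known modulus was $(\log|\log\varepsilon_0|)^{-c}$. A weighted form of the estimate holds up to the edge of the fault with no assumption on the slip rate. The rate is optimal for every medium, fault and observation set.
\end{abstract}

\maketitle

\section{Introduction}

The friction acting on a fault while it slips is a basic unknown of earthquake mechanics, see the review \cite{B20}. It has to be inferred from waves recorded at a distance. De Hoop, Lassas, Lu and Oksanen \cite{DLLO2} studied this inverse problem for the Tresca model, whose direct problem was treated by Itou and Kashiwabara \cite{IK}. They proved that an error $\varepsilon_0$ in the data causes an $L^2$ error of at most $C(\log|\log\varepsilon_0|)^{-c}$ in the friction coefficient, provided that the slip rate is bounded below and the observation time is large. We are not aware of a later improvement. For a regularized scalar elliptic model with a finite-dimensional unknown, see Burman, Kn\"oller, Oksanen and Rupp \cite{BKOR}. Here we determine the optimal modulus of stability.

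The problem rests on unique continuation for waves, due to Tataru \cite{T95} and, for elasticity, to Eller, Isakov, Nakamura and Tataru \cite{EINT}. Logarithmic estimates for scalar waves were proved by Robbiano \cite{R95}, by Bosi, Kurylev and Lassas \cite{BKL}, and with the optimal exponent by Laurent and L\'eautaud \cite{LL}. The estimate of \cite{DLLO1} for elasticity, used in \cite{DLLO2}, loses a second logarithm on reaching a surface that carries no known boundary condition. A similar loss occurs in the estimate of Filippas and Oksanen \cite{FO} up to the light cone. We show that no such loss occurs at a fault.

\medskip
Let $M\subset\R^3$ be a bounded connected open set with smooth boundary. Let $\overline{\Sf}\subset M$ be a compact connected orientable smooth surface with nonempty smooth boundary and unit normal $\ven$. Put $\Omega=M\setminus\overline{\Sf}$ and $I=(-T,T)$. We consider
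\begin{equation}\label{wave}
\rho\,\p_t^2\veu-\dv\bsig(\veu)=0\ \text{ in }\Omega\times I,\qquad
\bsig(\veu)=\mu(\nabla\veu+\nabla\veu^T)+\lambda(\dv\veu)\,{\rm Id}.
\end{equation}
The parameters $\rho,\lambda,\mu$ are time-independent and smooth in $\Omega$ with bounded derivatives of every order, and $\rho,\mu,3\lambda+2\mu$ have positive lower bounds. They may jump across $\Sf$.

Denote by $[\,\cdot\,]$ the jump across $\Sf$ in the direction of $\ven$, and by the subscript $\tau$ the tangential part of a vector. Put $\vev=[\p_t\veu]$, so that $\ves=\vev_\tau$ is the slip rate. The Tresca condition says that the traction $\vep=\bsig(\veu)\ven$ is the same on both sides of $\Sf$, and that
\begin{equation}\label{tresca}
\vep=F_n\ven+\bsig_\tau,\qquad |\bsig_\tau|\le g,\qquad \bsig_\tau\cdot\ves=g|\ves|,\qquad g=\F|F_n|.
\end{equation}
Here $F_n$ is the normal stress and $\F>0$ is the friction coefficient. Solutions are weak solutions: with $a(\veu,\varphi)=\int_\Omega\bsig(\veu):\nabla\varphi$ and $V_0=\{\varphi\in H^1(\Omega):\varphi|_{\p M}=0\}$,
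\begin{equation}\label{weak}
\int_\Omega\rho\,\p_t^2\veu\cdot\varphi+a(\veu,\varphi)+\int_{\Sf}\vep\cdot[\varphi]=0\quad\text{for }\varphi\in V_0\text{ and a.e. }t\in I.
\end{equation}
We call a solution \emph{admissible} if it satisfies the a priori bounds of \cite{DLLO2}:
\begin{gather}
\|\veu\|_{W^{1,\infty}(I;H^1(\Omega))}+\|\veu\|_{W^{2,\infty}(I;L^2(\Omega))}\le\Lambda_0,\label{apriori}\\
|F_n|\ge c_0>0,\qquad \|F_n\|_{C^{0,1}(\Sf\times I)}\le C_0,\qquad\|\F\|_{C^{0,1}(\Sf\times I)}\le C_0.\nonumber
\end{gather}
Neither $F_n$, nor the initial state, nor a boundary condition on $\p M$ is assumed known.

Let $U$ be a nonempty open set with $\overline U\subset\Omega$. Let $d_U(x)$ be the shear wave travel time from $U$ to $x$ within $\Omega$, that is, the distance in the metric $(\rho/\mu)dx^2$. Extend $d_U$ to $\overline{\Sf}$ by its lower limit, and set
$$\mathcal G=\{(x,t)\in\overline{\Sf}\times I:\ |t|+d_U(x)<T\}.$$
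This set contains $\overline{\Sf}\times[-\frac T2,\frac T2]$ as soon as $T>2\sup_{\Sf}d_U$.

\begin{theorem}\label{main}
Let $K\subset\mathcal G$ be compact. Let $\veu_1,\veu_2$ be admissible solutions with friction coefficients $\F_1,\F_2$ and slip rates $\ves_1,\ves_2$, and suppose that
$$\|\veu_1-\veu_2\|_{L^2(U\times I)}\le\varepsilon_0,\qquad 0<\varepsilon_0\le\tfrac12.$$
\begin{enumerate}[(1)]
\item With no assumption on the slip rates,
$$\int_K\min(|\ves_1|,|\ves_2|)\,|\F_1-\F_2|\,dA\,dt\le\frac{C}{|\log\varepsilon_0|}.$$
\item If $|\ves_1|,|\ves_2|\ge c_1>0$ a.e.\ on an open set $\mathcal O$ with $K\subset\mathcal O\subset\Sf\times I$, then
$$\|\F_1-\F_2\|_{L^2(K)}\le\frac{C}{|\log\varepsilon_0|}.$$
\end{enumerate}
The constant depends only on $M,\Sf,U,T,K,\rho,\lambda,\mu,\Lambda_0,c_0,C_0$, and in (2) also on $\mathcal O,c_1$.
\end{theorem}

Both estimates are sharp in every configuration, even for data in $H^2$.

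\begin{theorem}\label{sharp}
Let $M,\Sf,U,T,\rho,\lambda,\mu$ be as above and let $\Sigma_0\subset\Sf$ be nonempty and open. There are a closed disc $B\subset\Sigma_0$ and positive constants $\Lambda_0,c_0,C_0,c_1,c$ with the following property. For every small $\varepsilon_0>0$ there are admissible solutions $\veu_1,\veu_2$ vanishing on $\p M$, with the same normal stress and the same slip rate $\ves$, such that $|\ves|\ge c_1$ in a fixed neighborhood of $B$ for all $t$, the difference $\F_1-\F_2$ is time-independent, and
$$\|\veu_1-\veu_2\|_{H^2(U\times I)}\le\varepsilon_0,\qquad\|\F_1-\F_2\|_{L^1(B)}\ge\frac{c}{|\log\varepsilon_0|}.$$
\end{theorem}

The weight in (1) reflects the fact that $\F$ can be increased on a locked part of the fault without changing the wave. It also matters at the edge. Theorem 1 of \cite{DLLO2} assumes $|\ves|\ge c_1$ on all of $\Sf$, but by Lemma \ref{hardy} below this is incompatible with \eqref{apriori}. We therefore compare with the version on subsets of $\Sf$ indicated in the remark following that theorem. On any measurable $E\subset K$ where both slip rates are at least $c_1$, part (1) gives the rate $|\log\varepsilon_0|^{-1}$ in $L^1(E)$, and hence $|\log\varepsilon_0|^{-1/2}$ in $L^2(E)$. Part (2) gives the optimal $L^2$ rate inside an open slipping region. We do not determine the best $L^2$ exponent for arbitrary measurable $E$, and we do not track the constants.

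\smallskip
The proof of Theorem \ref{main} has three parts. Put $L=|\log\varepsilon_0|$. Section \ref{sec-int} shows that the time frequencies of $\veu_1-\veu_2$ below $cL$ are exponentially small inside $\Omega$. This adapts to elasticity the low-frequency scheme of Tataru \cite{Tnotes} and \cite{BKL,LL}, and the use of Gaussian cut-offs to reach frequency $cL$ comes from \cite{LL}. Section \ref{sec-bdry} shows that the space-time frequencies of the traction difference below $cL$ are negligible on the fault itself. Interpolating this with the $H^{1/2}$ bound for the traction in \cite{DLLO2} would give only $L^{-1/2}$. In Section \ref{sec-proof} we use instead that oscillations of the slip direction dissipate energy. Theorem \ref{sharp} is proved in Section \ref{sec-sharp}.

\section{Interior continuation}\label{sec-int}

In this section and the next, no condition is imposed on $\Sf$. Let $\mathcal U_L$ be the set of solutions of \eqref{wave} satisfying \eqref{apriori} with $\Lambda_0=1$ and $\|\veu\|_{L^2(U\times I)}\le e^{-L}$. All estimates are asserted for large $L$, uniformly in $\veu\in\mathcal U_L$. We write $\|\cdot\|$ for $L^2$ norms and $\omega$ for the time frequency. In this section $y=(x,t)$.

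Extend $\veu$ by zero outside $I$, and let $\vew$ be its convolution in $t$ with a standard mollifier of width $L^{-5}$. Then $\vew$ solves \eqref{wave} on $\Omega\times I'$ for any fixed $I'\Subset I$, and $\|\p_t^j\vew\|_{L^2(I';H^1(\Omega))}\le L^C$ for $j\le3$. Interior regularity for $\dv\bsig(\vew)=\rho\p_t^2\vew$ gives
\begin{equation}\label{poly}
\|\vew\|_{H^3(\Omega_\delta\times I')}\le(L/\delta)^C,\qquad\Omega_\delta=\{x\in\Omega:{\rm dist}(x,\p\Omega)>\delta\},\quad 0<\delta\le1.
\end{equation}

We use two known results. First, by \cite[Lemma 5.1]{EINT}, $\bW=(\vew,\dv\vew,\operatorname{curl}\vew)$ satisfies
$$P\bW:=\p_t^2\bW-\mathsf c(x)^2\Delta\bW+A(x,\p_x)\bW=0.$$
Here $A$ is of first order with smooth coefficients, and $\mathsf c$ is diagonal with entries $c_S=(\mu/\rho)^{1/2}$ and $c_P=((\lambda+2\mu)/\rho)^{1/2}>c_S$.

The second is Tataru's estimate \cite{T95} for this system, see \cite{EINT} and \cite[Theorem 2.1, Proposition 2.2]{DLLO1}. Let $\psi$ be smooth, with $\psi=0$ and $|\p_t\psi|<c_S|\nabla_x\psi|$ at $y_0$. Then there are a ball $B_R$ centered at $y_0$, constants $\epsilon,\delta_0,\gamma_0,C>0$ and a real quadratic polynomial $\phi$ such that $\phi(y_0)=0$, $\phi<0$ on $\{\psi\le0\}\cap\overline{B_R}\setminus\{y_0\}$, and
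\begin{equation}\label{tataru}
\|Q_\gamma\bV\|\le C\|Q_\gamma P\bV\|+Ce^{-\delta_0\gamma}\|e^{\gamma\phi}\bV\|_{H^1},\qquad Q_\gamma=e^{-\epsilon D_t^2/2\gamma}e^{\gamma\phi},
\end{equation}
for all $\gamma\ge\gamma_0$ and all $\bV\in H^2$ supported in $B_R$.

\begin{definition}
A point of $\Omega\times I$ is \emph{quiet} if it has a neighborhood $O$, and there are $c,C>0$, such that for all large $L$ and all $\veu\in\mathcal U_L$ there is $\vew^\sharp\in L^2(\R^4)$ with time spectrum in $\{|\omega|\ge cL\}$ and
$$\|\vew^\sharp\|\le C,\qquad\|\vew-\vew^\sharp\|_{L^2(O)}\le e^{-cL}.$$
\end{definition}

The quiet points form an open set. It contains $U\times I$, where we take $\vew^\sharp=0$.

We call $(\chi_N)_{N\ge1}$ an \emph{Ehrenpreis family} if the $\chi_N$ are supported in a fixed compact set and $|\p_t^j\p^\alpha\chi_N|\le C_\alpha(C_\alpha N)^j$ for all $\alpha$ and all $j\le N$. Convolving any $\chi\in C_0^\infty$ in time $N$ times with a mollifier of width $r/N$ gives such a family. Hence cut-offs and partitions of unity can be chosen of this type. The class is closed under products, differentiation, and multiplication by smooth functions of $x$.

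\begin{lemma}\label{lowfreq}
Let $(\chi_N)$ be an Ehrenpreis family supported in a compact set of quiet points. For every sufficiently small $\nu>0$ there is $c>0$ such that, with $N=\lfloor\nu L\rfloor$,
$$\Big\|\int e^{q}\chi_N\,\p^\alpha\vew\,dt\Big\|_{L^2(\R^3)}\le e^{-cL}$$
for $|\alpha|\le2$ and every complex polynomial $q(x,t)$ of degree at most $2$ whose coefficients are bounded by $cL$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that the supports lie in one neighborhood $O$ from the definition, with constant $c'$. Let $|q|$ be the largest modulus of a coefficient of $q$. Cauchy's inequalities give $|\p_t^N(e^q\chi_N)|\le C(CN)^Ne^{C|q|}$. By Plancherel's theorem in $t$,
$$\Big\|\int e^q\chi_N\vew\,dt\Big\|\le Ce^{C|q|}\Big(\Big(\frac{CN}{c'L}\Big)^N+e^{-c'L}\Big).$$
For small $\nu$ the first term in the parentheses is at most $e^{-N}$. This proves the case $\alpha=0$.

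For $|\alpha|\le2$, move the derivatives off $\vew$. The case $\alpha=0$ then bounds the integral by $e^{-c''L}$ in $H^{-2}(\R^3)$. By \eqref{poly} it is bounded by $L^Ce^{C|q|}$ in $H^1(\R^3)$. Interpolate and decrease $c$.
\end{proof}

\begin{lemma}\label{local}
Let $\psi$ and $y_0\in\Omega\times I$ be as in \eqref{tataru}. If all points of $\{\psi>0\}$ near $y_0$ are quiet, then $y_0$ is quiet.
\end{lemma}

\begin{proof}
After decreasing $R$, all points of $\{\phi\ge0\}\cap\overline{B_R}\setminus\{y_0\}$ are quiet. By compactness there is $\delta\in(0,\delta_0/3)$ such that all points of $\{\phi\ge-\delta\}\cap\overline{B_R}\setminus B_{R/2}$ are quiet. Take an Ehrenpreis family $0\le\chi_N\le1$ supported in $B_R\cap\{\phi<2\delta\}$ and equal to $1$ on $B_{R/2}\cap\{\phi<\delta\}$.

The supports of $\nabla\chi_N$ lie in a compact set covered by $\{\phi<-\delta\}$ and the quiet set. A partition of unity gives $P(\chi_N\bW)=f_1+f_2$, where $f_1$ is supported in $\{\phi<-\delta\}$ and $f_2$ is a finite sum of terms to which Lemma \ref{lowfreq} applies. Fix $\nu$ and $N$ as in that lemma. We have $\|Q_\gamma f_1\|\le L^Ce^{-\delta\gamma}$. Using the lemma with $q=\gamma\phi-i\omega t$ for $|\omega|\le cL$, and the Gaussian multiplier for $|\omega|>cL$, we get
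$$\|Q_\gamma f_2\|\le L^C\big(e^{-cL}+e^{2\delta\gamma-\epsilon c^2L^2/2\gamma}\big),\qquad\gamma\le cL.$$
Thus \eqref{tataru} yields, for some fixed $\kappa>0$,
\begin{equation}\label{Qsmall}
\|Q_\gamma(\chi_N\vew)\|\le L^Ce^{-\delta\gamma},\qquad\gamma_0\le\gamma\le\kappa L.
\end{equation}

Let $\beta\in(0,\kappa)$, to be chosen last, and let $\Pi$ be the projection onto $|\omega|\le\beta L$. The function $H(z)=\Pi(e^{z\phi}\chi_N\vew)$ of $z=\xi+i\eta$ is entire with values in $L^2(\R^4)$, and $\|H(z)\|\le Ce^{2\delta\xi}$ for $\xi\ge0$. Use this bound on $[0,\beta L]$ and \eqref{Qsmall} on $[\beta L,\kappa L]$. With $C_1=1+3\delta+\epsilon$, the subharmonic function
$$\mathfrak h(z)=\log\|H(z)\|+\delta\xi-C_1\beta L$$
is then nonpositive on $[0,\kappa L]$ and on the imaginary axis. It is at most $3\delta\kappa L$ on the arc $|z|=\kappa L$, $\xi\ge0$. The maximum principle in the two quarter discs gives
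$$\mathfrak h(z)\le\frac{6\delta\kappa L}{\pi}\Big|\arg\frac{(\kappa L)^2+z^2}{(\kappa L)^2-z^2}\Big|\le\frac{9\delta\,\xi|\eta|}{\kappa L},\qquad|z|\le\frac{\kappa L}2,\ \xi\ge0.$$
Hence $\|H(z)\|\le e^{C_1\beta L-\delta\xi/2}$ for $|z|\le\kappa L/18$, $\xi\ge0$.

Let $k=\kappa_1L$, $\xi=\delta k/4$ and $|b|\le\delta/4$. We have
$$G_b:=\Big(\frac k{2\pi}\Big)^{1/2}e^{-k(\phi-b)^2/2}=\frac1{2\pi}\int_\R e^{z(\phi-b)+z^2/2k}\,d\eta.$$
Splitting the integral at $|\eta|=\kappa L/36$ gives, for small $\kappa_1$,
$$\|\Pi(G_b\chi_N\vew)\|\le C\sqrt k\,\big(e^{C_1\beta L-\delta^2k/32}+e^{\delta^2k-(\kappa L/36)^2/4k}\big).$$
Choosing first $\kappa_1$ and then $\beta$ small makes this at most $e^{-cL}$. The function $\Theta=\int_{-\delta/4}^{\delta/4}G_b\,db$ takes values in $[0,1]$ and equals $1+O(e^{-cL})$ on $\{|\phi|<\delta/8\}$. So $\vew^\sharp=(1-\Pi)(\Theta\chi_N\vew)$ shows that $y_0$ is quiet.
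\end{proof}

\begin{proposition}\label{global}
Every $(x_*,t_*)\in\Omega\times I$ with $|t_*|+d_U(x_*)<T$ is quiet.
\end{proposition}

\begin{proof}
Join a point of $U$ to $x_*$ by a smooth embedded arc in $\Omega$ of length $\ell<T-|t_*|$ in the metric $c_S^{-2}dx^2$. In Fermi coordinates $(r,x^\perp)$ around it the metric is $dr^2+|dx^\perp|^2+O(|x^\perp|)$. Fix $\alpha<1$ with $\ell/\alpha<T-|t_*|$. For small $\eta>0$ put
$$\Psi=r+\alpha\sqrt{(t-t_*)^2+\eta^2}+2\ell\eta^{-2}|x^\perp|^2,\qquad X=\{r\ge0,\ \Psi\le\ell+\alpha\eta\}.$$
On $X$ we have $r\le\ell$, $|x^\perp|<\eta$ and $|t-t_*|\le\ell/\alpha+\eta$. So $X$ is a compact subset of $\Omega\times I$ containing $(x_*,t_*)$, and $X\cap\{r=0\}\subset U\times I$. Moreover $|\p_t\Psi|<\alpha<1-C\eta\le c_S|\nabla_x\Psi|$ on $X$.

If $X$ contained points that are not quiet, one of them, $y_0$, would minimize $\Psi$ among them. It would have $r>0$, and Lemma \ref{local} with $\psi=\Psi(y_0)-\Psi$ would give a contradiction.
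\end{proof}

\section{Continuation to the rupture surface}\label{sec-bdry}

Fix $(x_0,t_0)\in\mathcal G$ and extend $\overline{\Sf}$ slightly beyond its edge. On a small ball around $x_0$ choose coordinates $(x',x_3)=(x_1,x_2,x_3)$ such that $x_3$ is the signed distance to the extended surface, $dx'$ is its area element, and $\Sf=\{x_3=0,\ x_2>0\}$. If $x_0\in\p\Sf$ we take $x_0=0$. Otherwise we take $x_0=(0,1,0)$, and the chart lies in $\frac12<x_2<2$. From now on $y=(x',t)$.

For the Cartesian components of $\veu$, equation \eqref{wave} becomes
$$\tilde\rho\,\p_t^2\veu=\sum_{j,k}\p_j(C^{jk}\p_k\veu),$$
with coefficients smooth up to $x_3=0$ from each side and $C^{33}$ positive definite. Write $\bC\nabla\veu=(\sum_kC^{jk}\p_k\veu)_j$ and $\mathcal T\veu=\sum_kC^{3k}\p_k\veu$. The traction is $\vep=\mathcal T\veu|_{x_3=0+}$. It is defined in $L^\infty_tH^{-1/2}_{\rm loc}$ by Green's formula, also beyond the edge.

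The function $d_U$ is Lipschitz on each open half of the chart. The smaller of its two limits at $x_0$ is $d_U(x_0)$, and the two limits agree if $x_0\in\p\Sf$. By Proposition \ref{global}, after possibly reversing $\ven$, all points near $(x_0,t_0)$ with $x_3>0$ are quiet. If $x_0\in\p\Sf$, the same holds for $x_3<0$.

\begin{proposition}\label{boundary}
There are $c_*>0$ and a neighborhood of $(x_0,t_0)$ such that, for every smooth $\theta$ supported in this neighborhood and all $\veu\in\mathcal U_L$,
$$\|\Pi_*(\theta\veu)\|_{L^2(x_3>0)}+\|\Pi_*(\theta\vep)\|_{L^2(\R^3)}\le C_\theta L^{-3}.$$
Here $\Pi_*$ is the projection onto $y$-frequencies of modulus at most $c_*L$. If $x_0\in\p\Sf$, the same holds on the side $x_3<0$.
\end{proposition}

\begin{proof}
Translate $(x_0,t_0)$ to the origin. Choose $r$ so that all points with $|x'|,|t|<4r$ and $0<x_3<4r$ are quiet. Let $\theta_N(t)$ be Ehrenpreis cut-offs supported in $|t|<3r$ and equal to $1$ for $|t|\le2r$. Put $N=\lfloor\nu L\rfloor$ and $\gamma=\kappa L$, with $\nu,\kappa$ fixed below.

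\smallskip
\emph{Step 1. Decay away from the surface.} We use the transform of \cite{R95}; compare \cite{P03} for elliptic estimates up to a boundary. For $|t|\le r$ set
$$\bV(x,s;t)=\int e^{-\gamma(t+is-t')^2/2}\theta_N(t')\bW(x,t')\,dt'.$$
The kernel has modulus $e^{\gamma s^2/2-\gamma(t-t')^2/2}$, and $\theta_N'$ vanishes for $|t'|<2r$. Hence
\begin{equation}\label{ell}
\big\|e^{-\gamma s^2/2}(-\p_s^2-\mathsf c^2\Delta+A)\bV\big\|_{L^2_x}\le L^Ce^{-\gamma r^2/2}.
\end{equation}

Recall the elliptic Carleman estimate \cite[Theorem 8.3.1]{H63}. Let $E$ be a second order elliptic operator with real principal symbol $e$, and put $e_\phi=e(\cdot,\xi+i\nabla\phi)$. Suppose that on the closure of a bounded open set $\nabla\phi\ne0$, and $\{\operatorname{Re}e_\phi,\operatorname{Im}e_\phi\}>0$ where $e_\phi=0$. Then, for large $\gamma$ and $f\in H^2$ supported in this set,
$$\gamma^{3/2}\|e^{\gamma\phi}f\|+\gamma^{1/2}\|e^{\gamma\phi}\nabla f\|\le C\|e^{\gamma\phi}Ef\|.$$
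Consider the two operators $-\p_s^2-c_{S}^2\Delta$ and $-\p_s^2-c_P^2\Delta$, and $\phi_0=x_3+bx_3^2-s^2/2$. At the origin the zero sets of $e_{\phi_0}$ are compact and independent of $b$, and the term $bx_3^2$ adds $2b|\p_{\xi_3}e_{\phi_0}|^2\ge8bc_S^4$ to the bracket. So for large $b$ the hypothesis holds at the origin, and therefore on a set $|(x',s)|,|x_3|\le r_1$ with $r_1<r$. It persists there for
$$\phi=\phi_0-\eta\,q(x',s)$$
with small $\eta>0$, where $q$ is smooth, $q=0$ for $|(x',s)|\le r_1/4$, and $q=1$ for $|(x',s)|\ge r_1/2$. Summing over the components and absorbing $A$, we obtain the estimate for the system in \eqref{ell}.

Choose $\delta<r_1/2$ with $2\delta+4b\delta^2\le\min(\eta,r^2/4)$. Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\chi(x',s)$ be supported in $|(x',s)|<r_1$ and equal to $1$ for $|(x',s)|\le r_1/2$. Apply the estimate to
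$$\chi(x',s)\,\zeta(x_3/\delta)\,(1-\zeta(\gamma x_3))\,\bV.$$
The contribution of \eqref{ell} is bounded, since $\phi+s^2/2\le r^2/4$ on the support. Where a derivative falls on $\chi$ or on $\zeta(\gamma x_3)$, we have $\gamma(\phi+s^2/2)\le C$, so these terms are at most $L^C$ by \eqref{poly}. The remaining terms involve $\bV$ and $\nabla_x\bV$ on $\delta\le x_3\le2\delta$. By Lemma \ref{lowfreq} these functions are $O(e^{-cL})$ in $L^2$ if $\nu$ and then $\kappa$ are small. After decreasing $\kappa$, this outweighs $e^{\gamma\phi}$. Thus the weighted norm is at most $L^C$, uniformly in $|t|\le r$.

Let $\chi_0(s)\in[0,1]$ be supported in $|s|<r_1/8$ and equal to $1$ near $0$. Integrate the first three components of $\bV$ against $\frac\gamma{2\pi}\chi_0(s)e^{-\gamma s^2/2}ds$. The result is
$$\tilde\vew=G*_t(\theta_N\vew),\qquad G(t)=\frac\gamma{2\pi}\widehat{\chi_0}(\gamma t)e^{-\gamma t^2/2}.$$
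The Fourier transform $\widehat G(\omega)=(\gamma/2\pi)^{1/2}\int\chi_0(s)e^{-\gamma(s+\omega/\gamma)^2/2}ds$ satisfies
\begin{equation}\label{Ghat}
0\le\widehat G\le1,\qquad\widehat G(\omega)=1+O(e^{-cL})\ \text{ for }|\omega|\le cL.
\end{equation}
On $\mathcal B=\{|x'|<r_1/8,\ |t|<r,\ 0\le x_3<\delta\}$ we have shown that
\begin{equation}\label{decay}
\|e^{\gamma x_3}\tilde\vew\|+\|e^{\gamma x_3}\nabla_x\tilde\vew\|\le L^C;
\end{equation}
for $x_3<2/\gamma$ this is just the a priori bound. Also, $\tilde\vew$ solves \eqref{wave} in $\mathcal B$ up to an error of norm at most $L^Ce^{-\gamma r^2/2}$.

\smallskip
\emph{Step 2. Low tangential frequencies.} Let $\hbar=(\beta\gamma)^{-1}$, with $\beta>0$ fixed below, and put $Y=e^{\gamma x_3}(\hbar^{-1}\tilde\vew,\mathcal T\tilde\vew)$. Solving the definition of $\mathcal T\tilde\vew$ for $\p_3\tilde\vew$, and the equation for $\p_3\mathcal T\tilde\vew$, gives
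$$\p_3Y=\gamma(1+\beta\mathcal A)Y+O_{L^2}(L^{-\infty})\quad\text{in }\mathcal B.$$
Here $\mathcal A$ is a matrix polynomial of degree $2$ in $\hbar D_y$, with smooth coefficients bounded uniformly for $\hbar\le1$. Extend the coefficients smoothly and boundedly. On functions with $y$-spectrum in the ball of radius $\hbar^{-1}$, the operator $\mathcal A$ has norm at most a constant $C_*$ independent of $\beta$. Take $\beta=1/(2C_*)$.

Choose cut-offs $\vartheta_j(y,x_3)$ supported in $\mathcal B$ and $m_j$ supported in the unit ball of $\R^3$, for $j\ge0$. Each is equal to $1$ near the origin and near the support of its predecessor. Put $B_j=m_j(\hbar D_y)\vartheta_j$ and $Y_j=B_jY$. Integration in $x_3$ gives
$$\operatorname{Re}\big((\gamma+\gamma\beta\mathcal A-\p_3)Y_j,Y_j\big)\ge\frac\gamma2\|Y_j\|^2+\frac12\|Y_j|_{x_3=0}\|^2.$$
By the semiclassical calculus in $y$ \cite[Chapter 4]{Z}, the commutator $[\hbar^{-1}\mathcal A-\p_3,B_j]$ is a uniformly bounded tangential operator whose symbol is essentially supported where that of $B_{j+1}$ equals $1$. It therefore has the form $R_jB_{j+1}+O(\hbar^\infty)$ with $R_j$ uniformly bounded. Since $\|Y\|_{L^2(\mathcal B)}\le L^C$ by \eqref{decay},
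$$\|Y_j\|+\|Y_j|_{x_3=0}\|\le C_j\gamma^{-1/2}\|Y_{j+1}\|+O(L^{-\infty}).$$
By iteration, $Y_0$ and its trace are $O(L^{-\infty})$.

\smallskip
\emph{Step 3. Return to $\veu$.} Let $f$ be $\theta_N\vew$ or $\theta_N\mathcal T\vew|_{x_3=0}$, multiplied by a cut-off in $x$ equal to $1$ on $\mathcal B$. For $\theta$ supported where $\vartheta_0=1$,
$$\theta f=\theta\big(\vartheta_0\,G*_tf+(f-G*_tf)\big).$$
Both terms in the parentheses are bounded by $L^C$ in $H^{-1}$ with respect to $y$. By Step 2 and \eqref{Ghat}, their parts at frequencies below $2c_*L$ are $O(L^{-\infty})$ if $c_*$ is small. As $\widehat\theta$ decreases rapidly, $\Pi_*(\theta f)=O(L^{-\infty})$.

Finally, $\theta(\veu-\vew)$ and $\theta(\vep-\mathcal T\vew|_{x_3=0})$ are $O(L^{-5})$ in $H^{-2}$ with respect to $y$, and $\Pi_*:H^{-2}\to L^2$ has norm $O(L^2)$.
\end{proof}

\section{Inverse friction problem}\label{sec-proof}

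We keep the chart of Section \ref{sec-bdry}. Let $O$ be the intersection of $\Sf\times I$ with a small neighborhood of $(x_0,t_0)$, and let $r\in(0,\frac1{16})$ be small.

\begin{lemma}\label{hardy}
If $\veu$ satisfies \eqref{apriori}, then $\int_O|\vev|^2x_2^{-1}\,dy\le C$.
\end{lemma}

\begin{proof}
Away from the edge this is the trace theorem. Near the edge, integrate $\nabla\p_t\veu$ along the circle $\Gamma$ of radius $x_2$ around the edge, from one side of the fault to the other. This gives $|\vev|^2\le2\pi x_2\int_\Gamma|\nabla\p_t\veu|^2$. Divide by $x_2$ and integrate.
\end{proof}

Let $\veu_1,\veu_2$ be as in Theorem \ref{main} and $L=|\log\varepsilon_0|$. We may assume that $L$ is large and $\Lambda_0\ge1$, so that $(\veu_1-\veu_2)/2\Lambda_0\in\mathcal U_L$. Fix an even Schwartz function $k\ge0$ on $\R^3$ with integral $1$ and with $\widehat k$ supported in the unit ball. Put $h=(c_*L)^{-1}$ and $k_h=h^{-3}k(\cdot/h)$. Let $0\le\theta\le1$ be as in Proposition \ref{boundary} and equal to $1$ on the $r$-neighborhood of $O$. Define the averaged tractions
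$$\bar\vep_j=k_h*\big(\theta\,(1-\zeta(x_2/h))\,\vep_j\big),\qquad J=|\bar\vep_1-\bar\vep_2|.$$
The factor $1-\zeta(x_2/h)$ discards the traction beyond the edge, which need not be bounded.

\begin{lemma}\label{average}
We have $\int_OJ|\vev_1|\,dy\le Ch$. If $x_0\notin\p\Sf$, then $\|J\|_{L^\infty}\le Ch$.
\end{lemma}

\begin{proof}
Write $\veu=\veu_1-\veu_2$ and $\vep=\vep_1-\vep_2$. Proposition \ref{boundary} gives $\|k_h*(\theta\vep)\|_{L^\infty}\le Ch^{3/2}$. This settles the case $x_0\notin\p\Sf$, where $\zeta(x_2/h)=0$ in the chart. For $x_0\in\p\Sf$ it remains to show that
\begin{equation}\label{outside}
\big|\langle\vep,\ \theta\,\zeta(x_2/h)\,k_h*\tilde\vev\rangle\big|\le Ch\qquad\text{whenever }|\tilde\vev|\le1_O|\vev_1|.
\end{equation}

Let $m=\langle x_2/bh\rangle^{-1}$, where $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $b\ge1$. Then $|\nabla m|\le m/bh$ and $m(y)\le2\langle|z|/h\rangle m(y+z)$. Hence
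$$\|m(f-k_h*f)\|\le Ch\|m\nabla_yf\|$$
with $C$ independent of $b$, and the same holds with $m$ replaced by $1$. By Proposition \ref{boundary} on both sides, $\|k_h*(\theta\veu)\|\le Ch^3$ and $\|k_h*\p_t(\theta\veu)\|\le Ch^2$. Together with \eqref{apriori}, this gives $\|\p_t(\theta\veu)\|\le Ch$. Using a slightly larger cut-off, it also gives $\|\veu\|_{L^2(\operatorname{supp}\theta)}\le Ch$. Put $\chi=m\theta$ and $X=\|\nabla_x(\chi\veu)\|$. For large $b$ the weighted inequality yields
\begin{equation}\label{poinc}
\|\chi\veu\|\le Ch(X+h).
\end{equation}

Test \eqref{weak} with $\chi^2\veu$, integrate in $t$, and use Korn's inequality on both halves of the chart. On $\Sf$ the function $\vep$ is bounded and $\|\chi\|_{L^2(\Sf\times I)}\le C(bh)^{1/2}$. Also $\|[\chi\veu]\|^2\le C\|\chi\veu\|X$. Therefore
\begin{align*}
X^2&\le C\big(\||\nabla_x\chi|\veu\|^2+\|\chi\veu\|+(bh)^{1/2}\|\chi\veu\|^{1/2}X^{1/2}\big)\\
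&\le Cb^{-2}(X+h)^2+Cb^{1/2}h(X+h),
\end{align*}
by \eqref{poinc}. Fixing $b$ large, we get $X\le Ch$, and so $\|m\theta\nabla_x\veu\|\le Ch$.

Let $\Phi=\zeta(x_2/h)\zeta(x_3/h)\,k_h*\tilde\vev$ on $x_3>0$. For $x_2\le2h$ and $\tilde x_2>0$, both $\langle x_2/h\rangle$ and $\langle\tilde x_2/h\rangle$ are at most $C\langle(x_2-\tilde x_2)/h\rangle$. Young's inequality and Lemma \ref{hardy} give
$$\|\Phi\|+h\|m^{-1}\nabla_x\Phi\|\le Ch^{1/2}\|\langle x_2/h\rangle^{-1/2}\tilde\vev\|\le Ch.$$
By Green's formula on $x_3>0$ with test function $\theta\Phi$, the left side of \eqref{outside} is at most $C\|\Phi\|+C\|m\theta\nabla_x\veu\|\,\|m^{-1}\nabla_x\Phi\|\le Ch$.
\end{proof}

We now turn to the friction law for a single admissible solution. Put
$$S(y,\xi)=F_n(y)\,\ven(y)\cdot\xi+g(y)|\xi_\tau|,\qquad\xi\in\R^3.$$
Then $S$ is Lipschitz in $y$ with a constant $C_1|\xi|$, and \eqref{tresca} says that
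\begin{equation}\label{support}
\vep(y)\cdot\xi\le S(y,\xi)\ \text{ for all }\xi,\qquad\vep(y)\cdot\vev(y)=S(y,\vev(y)).
\end{equation}
Hence $(\vep(y)-\vep(\tilde y))\cdot\vev(y)\ge-C_1|y-\tilde y||\vev(y)|$ for a.e.\ $y,\tilde y$ on the fault. Write $\delta_zf=f(\cdot+z)-f$ for $z\in\R^3$, and define
$$D_z(y)=\delta_z\vep(y)\cdot\delta_z\vev(y)+C_1|z|\big(|\vev(y)|+|\vev(y+z)|\big).$$
Applying the last inequality at $y$ and at $y+z$, we see that
\begin{equation}\label{monotone}
D_z(y)\ge0,\qquad D_z(y)\ge(\vep(y)-\vep(y+z))\cdot\vev(y).
\end{equation}
The next lemma bounds $D_z$ by energy estimates for difference quotients, a classical tool for variational inequalities \cite{Br}.

\begin{lemma}\label{dissipation}
Let $\veu$ be admissible and $0<|z|<r$.
\begin{enumerate}[(1)]
\item We have $\int_{O\cap\{x_2>8|z|\}}D_z\,dy\le C|z|$.
\item Suppose that $x_0\notin\p\Sf$ and that $|\ves|\ge c_1$ in the chart for $t$ near $t_0$. Then every Lipschitz function $f$ compactly supported in $O$ satisfies
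$$\int fD_z\,dy\le C|z|^2\|f\|_{C^{0,1}}+C|z|\,\|f\|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the product of the $H^1$ spaces of the two halves of the chart. Let $\chi$ be Lipschitz and supported well inside the chart, in $x_2\ge2|z|$. Subtracting \eqref{weak} from its translate gives, for $\varphi\in\mathcal H$ and a.e.\ $t$ near $t_0$,
\begin{equation}\label{diffeq}
\int\delta_z(\tilde\rho\,\p_t^2\veu)\cdot\chi\varphi+\int\delta_z(\bC\nabla\veu):\nabla(\chi\varphi)+\int_{x_3=0}\delta_z\vep\cdot\chi[\varphi]=0.
\end{equation}
By \eqref{apriori}, $\|\delta_z\p_t\veu\|_{L^2_x}\le C|z|$.

\smallskip
(1) Take cut-offs $\theta_1(x),\theta_2(t)\ge0$ with $\theta_1\theta_2=1$ on $O$, and $\zeta_0\in C_0^\infty(\frac12,4)$ equal to $1$ on $[1,2]$. For dyadic $d\in[4|z|,1]$ put $\chi=\chi_d=\theta_1\zeta_0(x_2/d)$. By Korn's inequality, the form
$$a_d(\varphi,\psi)=\int\bC\nabla\varphi:\nabla\psi+d^{-2}\int\varphi\cdot\psi$$
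defines on $\mathcal H$ a norm $\|\varphi\|_d$ equivalent to $\|\nabla\varphi\|+d^{-1}\|\varphi\|$, uniformly in $d$.

Let $z'=(z_1,z_2,0)$ be the spatial part of $z$, and put $\delta''=\delta_z-\delta_{z'}$. This is a translated difference in time, so $\|\delta''(\bC\nabla\veu)\|_{L^2_x}\le C|z|$. For each $t$ define
$$\ell(\varphi)=\int\delta_{z'}(\bC\nabla\veu):\nabla(\chi\varphi)+\int\chi\,\delta''(\bC\nabla\veu):\nabla\varphi.$$
By \eqref{diffeq} for $z'$, the first integral equals
$$-\int\tilde\rho\,\p_t^2\veu\cdot\delta_{-z'}(\chi\varphi)-\int_{x_3=0}\vep\cdot\delta_{-z'}(\chi[\varphi]).$$
The last integrand is supported in a strip of area $O(d)$ on which $\vep$ is bounded. The trace theorem gives $\|\delta_{-z'}(\chi[\varphi])\|\le C|z|^{1/2}\|\varphi\|_d$. Hence the element $W(t)\in\mathcal H$ defined by $a_d(W,\cdot)=\ell$ satisfies
$$\|W\|_d\le C(|z|d)^{1/2}.$$

Put $\tilde\veu=\chi\delta_z\veu$. The product rule gives
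\begin{align*}
a_d(\tilde\veu-W,\varphi)={}&d^{-2}\int\chi\,\delta_z\veu\cdot\varphi+\int\bC(\nabla\chi\otimes\delta_z\veu):\nabla\varphi\\
&-\int\chi\,(\delta_{z'}\bC)\nabla\veu(\cdot+z):\nabla\varphi-\int\bC\nabla\veu:\delta_{-z'}(\nabla\chi\otimes\varphi).
\end{align*}
We differentiate in $t$, which replaces $\veu$ by $\p_t\veu$ on the right. By \eqref{apriori},
$$\|\p_t(\tilde\veu-W)\|_d\le C|z|/d.$$

Now take $\varphi=\p_t\tilde\veu$ in \eqref{diffeq}, and note that $\|\varphi\|\le C|z|$. The first term is $\frac12\frac{d}{dt}\int\tilde\rho|\p_t\tilde\veu|^2+O(|z|^2)$. The second differs from $\ell(\varphi)=a_d(W,\p_t\tilde\veu)$ by $\int\delta''(\bC\nabla\veu):(\nabla\chi\otimes\varphi)=O(|z|^2/d)$. Thus
$$-\int_{x_3=0}\chi^2\,\delta_z\vep\cdot\delta_z\vev=\frac12\frac d{dt}\Big(\int\tilde\rho|\p_t\tilde\veu|^2+\|W\|_d^2\Big)+a_d\big(W,\p_t(\tilde\veu-W)\big)+O\Big(\frac{|z|^2}d\Big).$$
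Multiplying by $\theta_2$ and integrating by parts in $t$, we obtain
$$\Big|\int\theta_2\chi_d^2\,\delta_z\vep\cdot\delta_z\vev\,dy\Big|\le C\big(|z|d+|z|^{3/2}d^{-1/2}\big).$$
The sum over dyadic $d\in[4|z|,1]$ is at most $C|z|$. The function $\theta_2\sum_d\chi_d^2$ is bounded, and it is at least $1$ on $O\cap\{x_2>8|z|\}$. Since $D_z\ge0$ and $\vev$ is bounded in $L^2$, part (1) follows.

\smallskip
(2) As in \cite{DLLO2}, we write $\bsig_\tau=g\,\ves/\max(|\ves|,c_1)$. Lipschitz maps do not increase the Gagliardo seminorm by more than a constant factor, so $\vep$ is locally bounded in $L^\infty_tH^{1/2}$. Regularity for the traction problem \cite[Theorem 4.18]{McL} and \eqref{apriori} then bound $\veu$ in $H^2$ in space and time, locally on each side up to the fault. In particular $\|\delta_z\veu\|_{H^1}\le C|z|$ there.

Use \eqref{diffeq} with $\varphi=\p_t\delta_z\veu$ and $\chi=f(y)\chi_1(x_3)$, where $\chi_1$ is a fixed cut-off equal to $1$ near $0$. Integrate in $t$. Write $\delta_z(\bC\nabla\veu)=\bC\nabla\delta_z\veu+E$, where $E=(\delta_z\bC)\nabla\veu(\cdot+z)$ satisfies $\|E\|+\|\p_tE\|\le C|z|$. The terms
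$$\tfrac12\chi\,\p_t\big(\tilde\rho|\p_t\delta_z\veu|^2+\bC\nabla\delta_z\veu:\nabla\delta_z\veu\big)\qquad\text{and}\qquad\chi E:\p_t\nabla\delta_z\veu$$
contribute $O(|z|^2\|f\|_{C^{0,1}})$ after integration by parts in $t$. The remaining interior terms,
$$\chi(\delta_z\tilde\rho)\,\p_t^2\veu(\cdot+z)\cdot\varphi\qquad\text{and}\qquad\delta_z(\bC\nabla\veu):(\nabla\chi\otimes\varphi),$$
satisfy this bound directly. Hence $|\int f\,\delta_z\vep\cdot\delta_z\vev|\le C|z|^2\|f\|_{C^{0,1}}$. The other part of $D_z$ contributes at most $C|z|\,\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By compactness it suffices to prove the estimates near each $(x_0,t_0)\in K$. For $y\in O$ put
$$Z(y)=\{z:|z|<\min(x_2/8,r)\},\qquad e(y)=h+\langle x_2/h\rangle^{-2}.$$
The kernel $k_h$ has mass $O(e(y))$ outside $Z(y)$. If $x_2\ge3h$, the cut-off in the definition of $\bar\vep_j$ equals $1$ on $y+Z(y)$. If $x_2<3h$, then $e(y)\ge1/10$. Since $\vep_j$ is bounded on the fault, in both cases
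\begin{equation}\label{pbar}
\bar\vep_j(y)=\int_{Z(y)}k_h(z)\vep_j(y+z)\,dz+O(e(y)).
\end{equation}
By \eqref{support} and the Lipschitz bound for $S_j$,
\begin{equation}\label{pbarS}
\bar\vep_j(y)\cdot\xi\le S_j(y,\xi)+Ce(y)|\xi|.
\end{equation}
Taking $\xi=\pm\ven$ shows that the normal stresses satisfy $|F_{n,1}-F_{n,2}|\le J+Ce$. Taking $j=2$ and $\xi=\vev_1$, and using the equality in \eqref{support}, we get
$$(F_{n,1}-F_{n,2})\,\ven\cdot\vev_1+(g_1-g_2)|\ves_1|\le(\vep_1-\bar\vep_1)\cdot\vev_1+(J+Ce)|\vev_1|.$$
We estimate the first term on the right by \eqref{pbar} and \eqref{monotone}, with $D_z$ formed from $\veu_1$. Since $(\F_1-\F_2)|F_{n,1}|=g_1-g_2+\F_2(|F_{n,2}|-|F_{n,1}|)$, we arrive at
\begin{equation}\label{key}
c_0|\ves_1|(\F_1-\F_2)_+\le\int_{Z(y)}k_h(z)D_z(y)\,dz+C(J+e)|\vev_1|\qquad\text{a.e. in }O.
\end{equation}

Integrate \eqref{key} over $O$. The first term contributes at most $C\int k_h(z)|z|\,dz\le Ch$ by Lemma \ref{dissipation}(1). The term with $J$ contributes at most $Ch$ by Lemma \ref{average}. By Lemma \ref{hardy},
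$$\int_Oe|\vev_1|\le Ch+C\|x_2^{1/2}\langle x_2/h\rangle^{-2}\|_{L^2(O)}\le Ch.$$
Thus $\int_O|\ves_1|(\F_1-\F_2)_+\le Ch$. Exchanging the two solutions proves part (1), as $h=(c_*L)^{-1}$.

For part (2) we have $x_0\notin\p\Sf$, and we choose the chart and the time interval inside $\mathcal O$. Then $Z(y)=\{|z|<r\}$ and $J+e\le Ch$ on $O$. Let $0\le\theta_3\le1$ be a cut-off supported in $O$ and equal to $1$ near $(x_0,t_0)$. Put
$$f=\theta_3^2(\F_1-\F_2)_+,\qquad X=\|\theta_3(\F_1-\F_2)_+\|.$$
Then $\|f\|_{C^{0,1}}\le C$ and $\|f\|\le X$. Multiply \eqref{key} by $f$ and integrate. Lemma \ref{dissipation}(2) gives
$$c_0c_1X^2\le Ch^2+ChX,$$
so $X\le Ch$. Exchanging the two solutions completes the proof.
\end{proof}

\section{Optimality}\label{sec-sharp}

We perturb a slipping solution by a static field. The perturbation is found by counting dimensions, as in other instability results, see \cite{KRS}. The determinant argument in the next lemma is modeled on the one used by Li and Wang \cite{LW} to count harmonic functions.

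Let $\mathcal S\subset V_0$ be the closed subspace of solutions of $\dv\bsig(\vew)=0$ in $\Omega$.

\begin{lemma}\label{count}
For every large $k$ there is a subspace $\mathcal S_k\subset\mathcal S$ of codimension less than $k$ on which
$$\|\vew\|_{H^2(U)}\le Ce^{-c\sqrt k}\|\vew\|_{H^1(\Omega)}.$$
\end{lemma}

\begin{proof}
Choose a smooth open set $U_0$ with $U\Subset U_0\Subset\Omega$. Let $U_r$ be its $r$-neighborhood for $0<r\le r_0$, with $r_0$ small, and put $E_r(\vew)=\|\vew\|_{H^1(U_r)}^2$. Elements of $\mathcal S$ are smooth in $\Omega$. The coarea formula and the well-posedness of the Dirichlet problem give, uniformly in $r$,
$$\p_rE_r(\vew)\ge\|\vew\|^2_{H^1(\p U_r)},\qquad E_r(\vew)\le C\|\vew\|^2_{H^{1/2}(\p U_r)}.$$
Identify $\p U_r$ with $\p U_0$ by the normal flow. Suppose that the components of the trace of $\vew$ are orthogonal to the first $\lfloor k/6\rfloor$ Laplace eigenfunctions of $\p U_0$. Then Weyl's law gives $\p_rE_r(\vew)\ge c\sqrt k\,E_r(\vew)$. These are at most $k/2$ linear conditions.

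Let $\mathcal X\subset\mathcal S$ be a $k$-dimensional space on which $E_0$ is positive definite, and regard $E_r$ as a matrix on $\mathcal X$. The eigenvalues of $\p_rE_r$ relative to $E_r$ are nonnegative, and at least $k/2$ of them are at least $c\sqrt k$. Hence
$$\p_r\log\det E_r=\operatorname{tr}(E_r^{-1}\p_rE_r)\ge ck^{3/2}.$$
Integrating in $r$, we see that some nonzero $\vew\in\mathcal X$ satisfies
$$E_0(\vew)\le e^{-c\sqrt k}E_{r_0}(\vew)\le e^{-c\sqrt k}\|\vew\|_{H^1(\Omega)}^2.$$
The form $E_0$ is compact on $\mathcal S$. By the max-min principle, its $k$-th largest eigenvalue is at most $e^{-c\sqrt k}$. Let $\mathcal S_k$ be the orthogonal complement of its first $k-1$ eigenvectors, and use the interior estimate $\|\vew\|_{H^2(U)}\le C\|\vew\|_{H^1(U_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Korn's inequality $a$ is coercive on $V_0$. Fix a nonzero $b\in C_0^\infty(\Sigma_0)$ with $b\ge0$. The form $\int_{\Sf}b\,[\varphi_\tau]\cdot[\psi_\tau]$ is compact, nonnegative and nonzero on $V_0$. So there are $\alpha>0$ and $\veu^1\in V_0$ such that, with $\ves=[\veu^1_\tau]$,
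$$a(\veu^1,\varphi)=\alpha\int_{\Sf}b\,\ves\cdot[\varphi]\quad\text{for all }\varphi\in V_0,\qquad b\ves\not\equiv0.$$
The traction of $\veu^1$ on each side is $-\alpha b\ves$. Iterating the regularity theorem for the traction problem shows that $\ves$ is smooth away from $\p\Sf$. Normalize $\veu^1$ so that $\alpha Tb|\ves|\le\frac12$. Choose a closed disc $B\subset\Sigma_0$ near which $|\ves|\ge c_1>0$.

Let $\boldsymbol e=\ves/|\ves|$ where $\ves\ne0$, and $\boldsymbol e=0$ elsewhere. For $\boldsymbol q\in L^2(\Sf)$, let $\mathcal N\boldsymbol q\in\mathcal S$ be the static field with traction $\boldsymbol q$, defined by $a(\mathcal N\boldsymbol q,\varphi)=-\int_{\Sf}\boldsymbol q\cdot[\varphi]$ for $\varphi\in V_0$. For a Lipschitz function $f$ supported in $B$ with $|f|\le\frac14$, set
$$\veu_f=\mathcal N\big((1+f)\boldsymbol e-\ven\big)+t\veu^1.$$
This field has slip rate $\ves$ and traction $-\ven+(1+f-t\alpha b|\ves|)\boldsymbol e$. It therefore solves \eqref{wave} and \eqref{tresca} with
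$$F_n=-1,\qquad\F=1+f-t\alpha b|\ves|\ge\tfrac14.$$
It is admissible with fixed constants as long as $\|f\|_{C^{0,1}}$ stays bounded.

For large $k$, choose smooth bumps $f_1,\dots,f_{2k}$ with disjoint supports in $B$, with radii and heights comparable to $k^{-1/2}$, and with uniformly bounded Lipschitz norms. Consider the polytope
$$\Big\{(\beta_i)\in[-1,1]^{2k}:\ \mathcal N\Big(\sum_i\beta_if_i\boldsymbol e\Big)\in\mathcal S_k\Big\}.$$
It contains $0$ and is cut out of the cube by fewer than $k$ linear equations. At any of its vertices, at least $k$ of the $\beta_i$ therefore equal $\pm1$. For the corresponding $f=\sum_i\beta_if_i$, Lemma \ref{count} gives
$$\|f\|_{C^{0,1}}\le C,\qquad\|f\|_{L^1(B)}\ge ck^{-1/2},\qquad\|\veu_f-\veu_0\|_{H^2(U\times I)}\le Ce^{-c\sqrt k},$$
where $\veu_0$ corresponds to $f=0$. The friction coefficients of $\veu_f$ and $\veu_0$ differ by $f$. Taking $k=\lceil C'|\log\varepsilon_0|^2\rceil$ with $C'$ large proves the theorem.
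\end{proof}

\end{document}
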